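\documentclass[12pt,a4paper]{amsart}
\usepackage[hmargin=30mm,vmargin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\asdim}{asdim}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\D}{\mathcal D}

\begin{document}

\title[Asymptotic dimension of CAT(0) cube complexes]{A short proof of finite asymptotic dimension for CAT(0) cube complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that finite dimensional CAT(0) cube complexes have finite asymptotic dimension by an induction of less than a page, which uses only chains and antichains of hyperplanes. A second short argument gives Wright's sharp bound, with linear control. The same language shows that uniformly locally finite geodesic coarse median spaces of finite rank have polynomial asymptotic dimension growth. This improves the subexponential bound of Arzhantseva, Niblo, Wright and Zhang.
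\end{abstract}
\maketitle

\section{Introduction}

Asymptotic dimension, due to Gromov~\cite{Gromov}, measures how efficiently a metric space can be covered by bounded sets at large scales. Much of its importance comes from Yu's work on the Novikov conjecture~\cite{Yu}, in which its finiteness is the key hypothesis. When it is infinite, one can follow Dranishnikov~\cite{Dran} and ask how fast the multiplicity of the covers must grow with the scale. Subexponential growth still yields Property~A, by a theorem of Ozawa~\cite{Ozawa}.

We know of two proofs that a finite dimensional CAT(0) cube complex has finite asymptotic dimension. Wright~\cite{Wright} obtained the sharp bound $\asdim X\leqslant\dim X$. He colours the hyperplanes by means of rank vectors, constructs a contractive retraction from an infinite dimensional cube, uses it to interpolate a quotient map, and iterates. Oyakawa~\cite{Oyakawa} has adapted this construction to the Borel setting.

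The second proof is due to Arzhantseva, Niblo, Wright and Zhang~\cite{ANWZ}. They characterize asymptotic dimension growth by families of finite sets, develop the geometry of balls and spheres for the normal cube path distance, and build nets in intervals which must agree when an endpoint moves. Lang, Stadler and Urech~\cite{LSU} observed that the resulting covers have linearly controlled diameter. Blufstein, Chepoi, Gui and Osajda~\cite{BCGO} simplified the characterization and applied it to systolic complexes.

Our main purpose is to give a much shorter proof of \cite[Theorem~1.1]{ANWZ}, the result to which Sections~4 and~5 of that paper are devoted. As there, local finiteness is not assumed.

\begin{thm}\label{thm a}
Every finite dimensional CAT(0) cube complex has finite asymptotic dimension.
\end{thm}

The idea is to label a vertex $x$ by a suitable nearby hyperplane $h$, together with the label that the projection of $x$ receives inside $h$ by induction. Cutting along regularly spaced spheres and passing to pieces of lower dimension is the strategy of~\cite{ANWZ}. Stepping back towards the basepoint, so as to limit the number of choices, is an idea of \v{S}pakula and Wright~\cite{SW}. Our change is to apply the induction once to each hyperplane, instead of to every interval. No compatibility between intervals then has to be proved, and neither normal cube paths nor nets nor the characterization are needed.

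One more page recovers Wright's bound.

\begin{thm}\label{thm b}
The vertex set of a CAT(0) cube complex $X$ of finite dimension $\eta$ has Assouad--Nagata dimension at most $\eta$. In particular, $\asdim X\leqslant\eta$.
\end{thm}

We also treat the other application in~\cite{ANWZ}. Theorem~1.2 there gives subexponential asymptotic dimension growth for geodesic coarse median spaces of finite rank whose volume growth is at most exponential. Its proof rests on results of \cite{Bow14,SW} obtained with asymptotic cones. Working directly from the definition, we prove more.

\begin{thm}\label{thm c}
Every uniformly locally finite geodesic coarse median space of finite rank has polynomial asymptotic dimension growth.
\end{thm}

We have not seen the first assertion of Theorem~\ref{thm b}, or Theorem~\ref{thm c}, in the literature. We do not settle the conjecture of~\cite{ANWZ} that geodesic coarse median spaces of finite rank have finite asymptotic dimension.

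Section~\ref{sec:prelim} collects definitions. Sections~\ref{sec:finite}, \ref{sec:sharp} and~\ref{sec:coarse} prove the three theorems in turn and are independent of one another. The whole proof of Theorem~\ref{thm a} consists of Sections~\ref{sec:cube} and~\ref{sec:finite}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Asymptotic Dimension}

For a metric space $X$ and an integer $r\geqslant1$, let $\ad_X(r)$ be the least $n$ for which $X$ has a uniformly bounded cover such that each set of diameter at most $r$ meets at most $n+1$ members. The \emph{asymptotic dimension} is $\asdim X=\sup_r\ad_X(r)$, and the growth type of $\ad_X$ is the \emph{asymptotic dimension growth}. See~\cite{BD,Dran} for equivalent formulations. A space with integer distances has \emph{Assouad--Nagata dimension} at most $n$ if such covers exist for all $r$ with members of diameter at most $Cr$, for a constant $C$.

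Each of our covers consists of the fibres of a map $f$ from $X$ to a set of labels. We have to bound the diameter of the fibres, and the number of values that $f$ takes on a set of diameter at most $r$.

\subsection{CAT(0) Cube Complexes}\label{sec:cube}

Let $P$ be a partially ordered set. A subset $A$ is a \emph{down-set} if $k\leqslant h\in A$ implies $k\in A$. The \emph{height} $\hgt S$ of a subset $S$ is the largest number of elements of a chain in $S$, and its \emph{width} is the largest number of elements of an antichain in $S$. The \emph{level} of $h$ in $S$ is the largest number of elements of a chain in $S$ with top $h$. It is the same in all down-sets containing $h$. Elements of equal level form an antichain, so for finite $S$ we have
\begin{equation}\label{eq:size}
|S|\leqslant \operatorname{width}(S)\cdot\hgt S .
\end{equation}
We write $\D_\eta(P)$ for the set of finite down-sets of width at most $\eta$, with the metric $d(A,B)=|A\triangle B|$.

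Let $X$ be a CAT(0) cube complex of finite dimension $\eta$. It is quasi-isometric to its vertex set with the edge-path metric $d$, and we work with the latter. We need three standard facts~\cite{Sageev}.
\begin{itemize}
\item Each hyperplane partitions the vertices into two halfspaces.
\item The distance between two vertices is the number of hyperplanes separating them.
\item At most $\eta$ hyperplanes can pairwise cross. Here two hyperplanes \emph{cross} if each halfspace of one meets each halfspace of the other.
\end{itemize}

Fix a vertex $x_0$, and let $h^+$ be the halfspace of $h$ not containing $x_0$. Order the set $P$ of hyperplanes by putting $k\leqslant h$ if $k^+\supseteq h^+$. For a vertex $x$, the set $A_x=\{h:x\in h^+\}$ is a finite down-set, and $d(x,y)=|A_x\triangle A_y|$. Two incomparable elements of $A_x$ cross: two of the four intersections contain $x$ and $x_0$ respectively, and the other two are nonempty by incomparability. Hence
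\begin{equation}\label{eq:embed}
x\mapsto A_x\ \text{ is an isometric embedding of the vertex set into }\D_\eta(P).
\end{equation}
This description of vertices is classical; see for instance~\cite{BC}. We identify $x$ with $A_x$.

\subsection{Coarse Median Spaces}

This subsection is used only in Section~\ref{sec:coarse}. A finite median algebra $\Pi$ of rank at most $\eta$ is the vertex set of a finite CAT(0) cube complex of dimension at most $\eta$; see~\cite{Bow13}. For any choice of basepoint, the median $\mu(A,B,C)$ is the set of hyperplanes lying in at least two of $A,B,C$. In particular $\mu(\emptyset,A,B)=A\cap B$.

\begin{defn}[\cite{Bow13}]
A metric space $(X,d)$ with a map $\mu\colon X^3\to X$ is \emph{coarse median of rank at most $\eta$} if there are $K\geqslant1$ and a function $H\colon\mathbb N\to[0,\infty)$ with the following properties.
\begin{itemize}
\item[C1.] $d(\mu(a,b,c),\mu(a',b',c'))\leqslant K\big(d(a,a')+d(b,b')+d(c,c')\big)+H(0)$ for all points $a,b,c,a',b',c'$.
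\item[C2.] Every set $Y$ of at most $n$ points has a \emph{model}: a finite median algebra $\Pi$ of rank at most $\eta$, with maps $\pi\colon Y\to\Pi$ and $\lambda\colon\Pi\to X$, such that for all $y\in Y$ and $a,b,c\in\Pi$,
\[
d(y,\lambda\pi y)\leqslant H(n),\qquad d\big(\lambda\mu(a,b,c),\mu(\lambda a,\lambda b,\lambda c)\big)\leqslant H(n).
\]
\end{itemize}
The \emph{coarse intervals} are the sets $[a,b]_\kappa=\{z:d(z,\mu(a,b,z))\leqslant\kappa\}$.
\end{defn}

The spaces in Theorem~\ref{thm c} are discrete. \emph{Geodesic} means that $d$ is the edge-path metric of a connected graph. \emph{Uniformly locally finite} means that the cardinality of a ball is bounded in terms of its radius; this holds when the volume growth is at most exponential.

\section{Finite dimensional CAT(0) cube complexes}\label{sec:finite}

By \eqref{eq:embed}, the following lemma proves Theorem~\ref{thm a}, with the bound $\asdim X<2^\eta\eta!$.

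\begin{lem}\label{main lemma}
For every partially ordered set $P$ and all integers $\eta\geqslant0$ and $r\geqslant1$, there is a map $f$ on $\D_\eta(P)$ such that:
\begin{enumerate}[i)]
\item if $f(A)=f(B)$, then $|A\setminus B|\leqslant\eta(\eta+1)r$;
\item $f$ takes at most $2^\eta\eta!$ values on any set of diameter at most $r$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $\eta$. Since $\D_0(P)=\{\emptyset\}$, we may assume $\eta\geqslant1$. For each $h\in P$, let $P_h$ be the set of elements incomparable with $h$, and fix a map $f_h$ on $\D_{\eta-1}(P_h)$ given by induction. If $h\in A\in\D_\eta(P)$, then $A\cap P_h\in\D_{\eta-1}(P_h)$, because $h$ can be added to any antichain in $A\cap P_h$.

For $A\in\D_\eta(P)$, put $n(A)=\lfloor\hgt A/r\rfloor-1$. If $n(A)\leqslant0$, let $f(A)$ be a fixed symbol~$*$. Otherwise choose a longest chain in $A$, let $h=h_A$ be its $n(A)r$-th element from the bottom, and put
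\[
f(A)=\big(h,\ f_h(A\cap P_h)\big).
\]
Since the chain is longest, $h_A$ has level $n(A)r$ in $A$, and
\begin{equation}\label{eq:above}
r\leqslant\hgt\{k\in A:k>h_A\}<2r .
\end{equation}

i) If $f(A)=*$, then $\hgt A<2r$, so $|A|\leqslant2\eta r\leqslant\eta(\eta+1)r$ by \eqref{eq:size}. Otherwise $h_A=h_B=h$. As $B$ is a down-set containing $h$, each element of $A\setminus B$ lies above $h$ or in $P_h$. There are at most $2\eta r$ of the first kind, by \eqref{eq:size} and \eqref{eq:above}, and at most $(\eta-1)\eta r$ of the second kind, by induction. The sum is $\eta(\eta+1)r$.

ii) Let $\mathcal S$ have diameter at most $r$, and fix $B\in\mathcal S$. The heights of two members of $\mathcal S$ differ by at most $r$, so $n(\cdot)$ takes at most two values on $\mathcal S$. A value $n\leqslant0$ contributes only the label $*$. Consider the $A\in\mathcal S$ with a given value $n(A)=n\geqslant1$. Each $h_A$ belongs to $B$: otherwise $A\setminus B$ would contain $h_A$ and, by \eqref{eq:above}, at least $r$ elements above it. Thus all these $h_A$ lie on level $nr$ of $B$, which has at most $\eta$ elements. For each such element $h$, the sets $A\cap P_h$ with $h_A=h$ are at mutual distance at most $r$, so $f_h$ takes at most $2^{\eta-1}(\eta-1)!$ values on them. In total $f$ takes at most $2\cdot\eta\cdot2^{\eta-1}(\eta-1)!=2^\eta\eta!$ values on $\mathcal S$.
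\end{proof}

\begin{rem}
The sets $S(x,k,l)$ in the characterization \cite[Theorem~3.1]{ANWZ} carry the same information as such a map, as the proof given there shows. Given $f$ at scale $6l$, replace each label by a point of its fibre and take $S(x,k,l)=f(B(x,k))$. Conversely, given nonempty sets $S(x,k,l)$ as in that theorem, choose $f(x)\in S(x,l,l)$. Then $f$ has uniformly bounded fibres and maps $B(x,l)$ into $S(x,2l,l)$.
\end{rem}

\section{The sharp bound}\label{sec:sharp}

To prove Theorem~\ref{thm b}, we mark a family of hyperplanes which is both dense and sparse at a given scale, and cut along displaced copies of them. For $k\leqslant g$ in a partially ordered set, write $[k,g]=\{h:k\leqslant h\leqslant g\}$. An element is \emph{above} a set if it is strictly greater than all its members.

\begin{lem}\label{marking}
Let $\eta\geqslant0$ and $R\geqslant1$ be integers. Let $P$ be a partially ordered set in which each element has finitely many elements below it, and no element is above an antichain of size $\eta+1$. Then there is a subset $M\subseteq P$, containing all minimal elements, such that for every interval $I=[k,g]$:
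\begin{enumerate}[i)]
\item if $I\cap M=\emptyset$, then $\hgt I\leqslant(2^{\eta+1}-2)R$;
\item if $\hgt I\leqslant R$, then $\hgt(I\cap M)\leqslant3^\eta$.
\end{enumerate}
\end{lem}

We first deduce the theorem. The functions $u_m$ below play the role of the projection and interpolation steps of~\cite{Wright}.

\begin{proof}[Proof of Theorem~\ref{thm b}]
Fix $r\geqslant1$, and put $t=(\eta+1)r$, $N=3^\eta$ and $R=Nt$. Every hyperplane belongs to some $A_x$, so Lemma~\ref{marking} applies to the set $P$ of hyperplanes and gives a subset $M$. For a vertex $A$ and $m\in M$, define
\begin{align*}
a_m(A)&=|\{k\in A:k\geqslant m\}|,\\
u_m(A)&=\min\{a_{m_0}(A)-st:\ s\geqslant0,\ m_0<\dots<m_s=m\text{ a chain in }M\}.
\end{align*}
These functions of $A$ are $1$-Lipschitz, and they have the following properties.
\begin{enumerate}[(a)]
\item If $u_m(A)>0$, then $m\in A$.
\item If $k<m$ in $M$, then $u_m(A)\leqslant u_k(A)-t$.
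\item If $m\in A$, then $u_m(A)\geqslant a_m(A)-R$.
\end{enumerate}
For (a), take $s=0$. For (b), append $m$ to a chain ending at $k$. For (c), take a chain $m_0<\dots<m_s=m$ in $M$. By Lemma~\ref{marking}~ii), each $[m_i,m_{i+N}]$ has height at least $R+1$. Hence $[m_0,m]\setminus\{m\}$ has at least $R\lfloor s/N\rfloor\geqslant st-R$ elements. All of them are counted by $a_{m_0}(A)$, and none by $a_m(A)$.

By (a) and (b), the elements $m$ with $0<u_m(A)\leqslant t$ form an antichain in $A$, so there are at most $\eta$ of them. We can therefore choose $j=j(A)\in\{0,\dots,\eta\}$ such that no $u_m(A)$ lies in $(jr,(j+1)r]$. Put
\[
f(A)=\big(j,\ \{m\in M:u_m(A)>jr\}\big).
\]
If $d(A,B)\leqslant r$ and $j(A)=j(B)$, then $f(A)=f(B)$, since each $u_m$ is $1$-Lipschitz. Thus $f$ takes at most $\eta+1$ values on a set of diameter at most $r$.

Now suppose $f(A)=f(B)$, and let $c_1<\dots<c_q$ be a chain in $A\setminus B$ with $q>R+t$. The interval $I=[c_1,c_{q-R-t}]$ lies in $A\setminus B$. Any $m\in I\cap M$ would satisfy $a_m(A)>R+t$, hence $u_m(A)>t$ by (c). Equality of the labels would give $u_m(B)>0$, contradicting~(a). So $I$ misses $M$, and Lemma~\ref{marking}~i) gives
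\[
q\leqslant R+t+(2^{\eta+1}-2)R\leqslant2^{\eta+1}R.
\]
Thus $A\setminus B$, and likewise $B\setminus A$, has height at most $2^{\eta+1}R$. By \eqref{eq:size} we conclude that $d(A,B)\leqslant4\eta(\eta+1)6^\eta r$.
\end{proof}

The filtration in the next proof is a variant of the one defining Wright's $d$-rank~\cite[Section~2]{Wright}. We also remove $R$ levels at each stage, which produces the required scale in a single pass.

\begin{proof}[Proof of Lemma~\ref{marking}]
If $\eta=0$, then $P$ is an antichain and we take $M=P$. Let $\eta\geqslant1$. Starting from $P_0=P$, define
\begin{align*}
F_n&=\{h\in P_n:h\text{ is above no antichain of size $\eta$ in }P_n\},\\
G_n&=\{h\in P_n:h\text{ has level at most $R$ in }P_n\},\\
P_{n+1}&=P_n\setminus(F_n\cup G_n).
\end{align*}
Each $P_n$ is closed upwards. Each element of $P_{n+1}$ is greater than some element of $P_n$, so for every $h$ there is a largest index $\rho(h)$ with $h\in P_{\rho(h)}$. We claim:
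\begin{equation}\label{eq:gap}
\text{if }k\leqslant g,\ h\leqslant g\text{ and }h\in P_{\rho(k)+2},\text{ then }k<h.
\end{equation}
Indeed, $h$ is above an antichain $Z\subseteq P_{\rho(k)+1}$ of size $\eta$. We have $k\notin Z$ and $k\neq g$, so $g$ is above the $(\eta+1)$-element set $Z\cup\{k\}$. Hence $k$ is comparable with some $z\in Z$. Since $P_{\rho(k)+1}$ is closed upwards and omits $k$, we get $k<z<h$.

Each $F_n$ satisfies the hypotheses with $\eta-1$ in place of $\eta$. Let $M_n\subseteq F_n$ be given by induction, and put $M=\bigcup_nM_n$. The minimal elements of each $P_n$ are minimal elements of $F_n$, so they lie in $M$. Let $I=[k,g]$ and $n=\rho(k)$. Note that a nonempty chain in $I\cap F_j$ spans an interval of $F_j$ contained in $I$, to which the inductive hypothesis applies.

i) If $g\in P_{n+2}$, then a minimal element $h\leqslant g$ of $P_{n+2}$ lies in $I\cap M$, by \eqref{eq:gap}. So if $I$ misses $M$, then $I\subseteq F_n\cup G_n\cup F_{n+1}\cup G_{n+1}$. It follows that
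\[
\hgt I\leqslant2\big((2^\eta-2)R+R\big)=(2^{\eta+1}-2)R.
\]

ii) If $g\in P_{n+3}$, then $g$ is the top of a chain of $R+1$ elements of $P_{n+2}$, and this chain lies in $I$ by \eqref{eq:gap}. So if $\hgt I\leqslant R$, then $I\cap M\subseteq M_n\cup M_{n+1}\cup M_{n+2}$. It follows that $\hgt(I\cap M)\leqslant3\cdot3^{\eta-1}$.
\end{proof}

\section{Coarse median spaces}\label{sec:coarse}

Let $X$ be as in Theorem~\ref{thm c}, of rank at most $\eta$, where $\eta\geqslant1$. Put $L=2^{\eta+1}K$. We write $O(1)$ for a quantity bounded in terms of $K,H,\eta$ and the number of points being modelled. By C1 and C2, a median expression of bounded length in these points, evaluated in $X$, is within $O(1)$ of the image under $\lambda$ of the same expression evaluated in $\Pi$. We use this freely.

\begin{lem}\label{walls}
In a model $\Pi$, suppose that every hyperplane separating $a$ from $b$ separates one of $n\leqslant\eta$ pairs $(u_i,v_i)$, where $d(\lambda u_i,\lambda v_i)\leqslant s$. Then $d(\lambda a,\lambda b)\leqslant Ls+O(1)$.
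\end{lem}

\begin{proof}
We prove the bound $(2^{n+1}-2)Ks+O(1)$ by induction on $n$. If $n=0$, then $a=b$. Otherwise let $(u,v)$ be the last pair, take $a$ as the basepoint, and put
\begin{gather*}
w=\mu(a,b,u)=b\cap u,\\
a'=\mu(a,w,v)=b\cap u\cap v,\qquad b'=\mu(b,w,v)=b\cap(u\cup v).
\end{gather*}
Replacing $v$ by $u$ turns both $a'$ and $b'$ into $w$, so $d(\lambda a',\lambda b')\leqslant2Ks+O(1)$. A hyperplane separating $a$ from $a'$, or $b'$ from $b$, separates $a$ from $b$ but not $u$ from $v$. So the inductive hypothesis applies to $(a,a')$ and to $(b',b)$, and we add the three bounds.
\end{proof}

The next two statements are versions of results of Bowditch~\cite[Lemma~9.7 and Proposition~9.8]{Bow14}. We prove them directly, using the coordinates on an interval from~\cite{BCGNW}. These come from Dilworth's theorem~\cite{Dilworth}: a finite partially ordered set of width at most $\eta$ can be partitioned into $\eta$ chains, some possibly empty.

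\begin{lem}\label{packing}
For $\varepsilon>0$, put $m=\lceil L/\varepsilon\rceil$ and $T=m^\eta$. If $y_0,\dots,y_T\in[a,b]_\kappa$ are at mutual distance at most $s$, then $d(y_i,y_j)\leqslant\varepsilon s+2\kappa+O(1)$ for some $i\neq j$. The term $O(1)$ depends only on $K,H,\eta,\varepsilon$.
\end{lem}

\begin{proof}
Join each pair of the $y_i$ by a sequence of $m$ steps of length at most $s/m+1$. Model all these points together with $a$ and $b$, and take $\pi a$ as the basepoint. Partition $\pi b$ into $\eta$ chains.

For one such chain $C$, each $\pi z\cap C$ is an initial segment of $C$; let $\xi_C(z)$ be its size. Let $z_0,\dots,z_m$ be the chosen sequence from a $y_i$ with least $\xi_C$ to one with greatest $\xi_C$. The $m$ real segments with endpoints $\xi_C(z_{l-1})$ and $\xi_C(z_l)$ cover all the values $\xi_C(y_i)$. Assign to each index $i$ a segment containing $\xi_C(y_i)$.

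As there are $m^\eta+1$ indices, two of them, $i$ and $j$, receive the same segment for every $C$. Then each hyperplane separating $\pi y_i\cap\pi b$ from $\pi y_j\cap\pi b$ separates one of the $\eta$ corresponding pairs $(\pi z_{l-1},\pi z_l)$. By Lemma~\ref{walls}, the points $\mu(a,b,y_i)$ and $\mu(a,b,y_j)$ are within $Ls/m+O(1)$ of each other, and the claim follows.
\end{proof}

\begin{cor}\label{growth}
For each $\kappa$ there is a polynomial $Q$ such that, for all $a,b\in X$, a subset of $[a,b]_\kappa$ of diameter at most $s$ has at most $Q(s)$ points.
\end{cor}

\begin{proof}
Take $\varepsilon=1/8$ in Lemma~\ref{packing}. If $s$ exceeds a constant $s_0$, independent of $a$ and $b$, such a subset contains at most $T$ points at mutual distance greater than $s/4$. It is therefore a union of at most $T$ subsets of diameter at most $s/2$. Repeat this $\lceil\log_2(s/s_0)\rceil$ times and apply uniform local finiteness.
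\end{proof}

Fix $x_0\in X$. Following \v{S}pakula and Wright~\cite[Corollary~6.3]{SW}, we move each point into the intervals joining $x_0$ to all nearby points. Their error is sublinear in $r$. A minimal choice makes it constant.

\begin{lem}\label{gate}
There is a constant $\kappa$ such that for all $y\in X$ and $r\geqslant1$, some point $p\in B(y,Lr+\kappa)$ lies in $[x_0,x]_\kappa$ for every $x\in B(y,r)$.
\end{lem}

\begin{proof}
Write $z\wedge x=\mu(x_0,x,z)$, with longer expressions bracketed from the left. In a model based at $\pi x_0$, this operation is intersection. We use the following fact (compare \cite[Lemma~5.3]{SW}).
\begin{itemize}
\item[$(\dagger)$] In an intersection $A\cap B_1\cap\dots\cap B_n$ of elements of a model, all but at most $\eta$ of the $B_i$ can be omitted.
\end{itemize}
Indeed, the part removed from $A$ has at most $\eta$ minimal elements. Each is missing from some $B_i$, which then also misses everything above it.

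Define
\[
Y=\{y\wedge x_1\wedge\dots\wedge x_\eta:x_1,\dots,x_\eta\in B(y,r)\},\qquad
\delta(z)=\max_{x\in B(y,r)}d(z,z\wedge x).
\]
Let $p=y\wedge x_1\wedge\dots\wedge x_\eta$ minimize $\delta$ on the finite set $Y$. Lemma~\ref{walls}, applied to the pairs $(\pi y,\pi x_i)$ in a model of $x_0,y,x_1,\dots,x_\eta$, gives $d(y,p)\leqslant Lr+O(1)$. It remains to show that $\delta(p)=O(1)$.

Let $T$ be given by Lemma~\ref{packing} for $\varepsilon=1/(2L^2)$; it depends only on $K$ and $\eta$. Put $p_0=p$. For $1\leqslant i\leqslant T$, put $p_i=p_{i-1}\wedge w_i$, where $w_i\in B(y,r)$ is chosen so that $d(p_{i-1},p_i)=\delta(p_{i-1})$. Model the points $x_0,y,x_1,\dots,x_\eta,w_1,\dots,w_T$. Evaluating the expressions for the $p_i$ in the model gives down-sets
\[
\pi y\supseteq A_0\supseteq A_1\supseteq\dots\supseteq A_T
\]
with $d(p_i,\lambda A_i)=O(1)$. In particular, all the $p_i$ lie in $[x_0,y]_{O(1)}$.

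By $(\dagger)$ with $A=\pi y$, each $p_i$ is within $O(1)$ of $Y$. By C1 and minimality, $\delta(p_i)\geqslant\delta(p)-O(1)$. For $i<j$ we have $A_i\setminus A_{i+1}\subseteq A_i\setminus A_j$, so Lemma~\ref{walls} gives
\begin{equation}\label{eq:lower}
\delta(p)\leqslant d(p_i,p_{i+1})+O(1)\leqslant L\,d(p_i,p_j)+O(1).
\end{equation}

By $(\dagger)$ with $A=A_0$, every hyperplane in $A_0\setminus A_T$ separates one of at most $\eta$ pairs $(A_0,A_0\cap\pi w_l)$. Since $d(p,p\wedge w_l)\leqslant\delta(p)$, Lemma~\ref{walls} shows that the $p_i$ are at mutual distance at most $L\delta(p)+O(1)$. Lemma~\ref{packing} now provides $i<j$ with $d(p_i,p_j)\leqslant\delta(p)/(2L)+O(1)$. By \eqref{eq:lower} we get $\delta(p)\leqslant\delta(p)/2+O(1)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm c}]
Given $r$, let $f(y)$ be the point provided by Lemma~\ref{gate}. The fibres of $f$ have diameter at most $2(Lr+\kappa)$. If $S$ has diameter at most $r$ and $x\in S$, then $f(S)$ is a subset of $[x_0,x]_\kappa$ of diameter at most $(2L+1)r+2\kappa$. By Corollary~\ref{growth}, $\ad_X(r)<Q\big((2L+1)r+2\kappa\big)$.
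\end{proof}

\end{document}
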